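# New upper and lower bounds for rainbow polygons and plane covering trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho(k)$ be the least $m$ such that every $k$-colored planar point set in general position has a simple polygon with at most $m$ vertices containing exactly one point of each color. The best known bounds were $20k/19-O(1)\le\rho(k)\le 7k/5+O(1)$. We improve both, to $10k/9-O(1)\le \rho(k)\le 14k/11+O(1)$. We also show that the worst-case number of edges in a plane tree covering $n$ points in general position lies between $5n/9-O(1)$ and $7n/11+O(1)$. The previous constants were $9/17$ and $4/5$.

## 1. Introduction

A point set is in *general position* if no three of its points are collinear. A *perfect rainbow polygon* for a finite colored point set is a simple polygon that contains exactly one point of each color, in its interior or on its boundary. The *rainbow index* $\rho(k)=\operatorname{rb-index}(k)$ is the least $m$ such that every $k$-colored set in general position has such a polygon with at most $m$ vertices.

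A *plane covering tree* for a point set is a noncrossing straight-line tree whose edges cover the set. Its vertices may lie anywhere in the plane. Let $\tau(n)$ be the least number of edges that suffices for every set of $n$ points in general position.

**Previous results.** Flores-Peñaloza, Kano, Martínez-Sandoval, Orden, Tejel, Tóth, Urrutia and Vogtenhuber [4] introduced the rainbow index and proved, for $k\ge5$,
$$\frac{40\lfloor (k-1)/2\rfloor-8}{19}\le \rho(k)\le 10\Big\lfloor \frac k7\Big\rfloor+11 .$$
Biniaz [2] improved the upper bound to $7k/5+O(1)$.

For trees, Dumitrescu, Gerbner, Keszegh and Tóth [3] proved $9n/17-O(1)\le\tau(n)\le\lfloor 5n/6\rfloor$, and Biniaz [2] improved the upper bound to $\lceil 4n/5\rceil$. These upper bounds also allow collinear points. The constants $9/17$ and $4/5$ are recorded as the state of the art in [1]. I know of no later improvement for either problem.

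**New results.** We improve all four bounds.

**Theorem 1.** For every $k\ge3$,
$$\frac{20\lfloor (k-1)/2\rfloor-8}{9}\;\le\;\rho(k)\;\le\;2\Big\lceil\frac{7k}{11}\Big\rceil+2 .$$

**Theorem 2.** For every $n\ge2$,
$$\frac{5n}{9}-1\;\le\;\tau(n)\;\le\;\Big\lceil\frac{7n}{11}\Big\rceil+1 .$$

The leading constants compare as follows.

| | previous lower | **new lower** | **new upper** | previous upper |
|---|---|---|---|---|
| $\rho(k)/k$ | $20/19\approx1.053$ | $10/9\approx1.111$ | $14/11\approx1.273$ | $7/5=1.4$ |
| $\tau(n)/n$ | $9/17\approx0.529$ | $5/9\approx0.556$ | $7/11\approx0.636$ | $4/5=0.8$ |

Both gaps are more than halved. The exact constants remain open.

**Methods and credit.** As in [2, 3, 4], the upper bound splits the points into vertical slabs, and as in [2, 3] it saves edges on convex chains. The new idea is to connect the pieces through two distant vertices, one above and one below the point set, by edges that themselves cover points. This alone gives the constants $4/3$ and $2/3$. An analysis of eleven consecutive points gives the rest. (The constant $7/11$ also appears in [5], for the different problem of covering the complement of a point set by convex sets. We do not use that result.)

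The lower bound uses close pairs of points ("twins"), an idea from [3], where the constant $5/9$ is obtained for covering *paths*. From [4] we take the ideas of forbidding common right endpoints, adding a dense color class, and passing to a limit polygon. Our twins point in a different direction from theirs, and we use a new count that applies to any noncrossing family of segments. We prove the version of the limit argument that we need.

## 2. The upper bounds

Let $P$ be a set of $n$ points in general position. Rotate the plane so that

- the points of $P$ have distinct abscissae, and
- no two lines spanned by disjoint pairs of $P$ meet on the vertical line through a point of $P$.

This excludes only finitely many directions.

### 2.1 Patterns, chains and hooks

A *block* is a set of points of $P$ that are consecutive from left to right. A *pattern* for a block is a plane forest, whose edges are nonvertical segments and vertical rays, such that:

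1. it covers the block and lies in the closed vertical slab spanned by the block;
2. each component contains exactly one ray;
3. each ray contains a point of the block, and different rays contain different points;
4. the origin of each ray is incident with at most one other edge.

The *size* of a pattern is its number of edges, rays included. The union of patterns for two adjacent blocks is a pattern for their union.

Name the points of a block $0,1,2,\dots$ from left to right. Write $x_i$ for the abscissa of $i$, write $ij$ for a segment, and write $\ell(ij)$ for its line. For $i<j<k$, put $\langle ijk\rangle=+$ if $j$ lies below $ik$, and $\langle ijk\rangle=-$ otherwise. Thus
$$\langle ijk\rangle=+\iff k\text{ is above }\ell(ij)\iff i\text{ is above }\ell(jk).$$
For $i<j<k<l$, comparing heights at $x_j$ and $x_k$ shows that
$$\langle ijk\rangle\ne\langle jkl\rangle\ \Longrightarrow\ ik\cap jl=\emptyset. \tag{1}$$

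If instead $\langle ijk\rangle=\langle jkl\rangle$, then $\ell(ij)$ and $\ell(kl)$ meet at an abscissa between $x_j$ and $x_k$. The two-edge path from $i$ through this intersection to $l$ covers all four points. We denote it by $ij|kl$. If the common sign is $+$, this path lies on or above both lines, and on or below the polygonal line $i,j,k,l$. If the sign is $-$, "above" and "below" are exchanged.

A *chain* is a segment $ij$ or a path $ij|kl$. To *hook* a chain at a point $q$ to its left or right, prolong its first or last edge to the vertical line through $q$, and add the vertical ray from there through $q$. This costs one edge. Consequently:

- one point has a pattern of size $1$, namely a ray starting at it;
- three consecutive points have a pattern of size $2$;
- five consecutive points have a pattern of size $3$ if the first four or the last four form a chain.

Two chains can also be attached on the same side.

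**Lemma 3 (double hook).** Let $A$ and $B$ be chains starting at the points $2$ and $3$, in either order. Suppose that they are disjoint after being prolonged to the abscissa $x_2$, with $A$ above $B$. Let $\ell_A,\ell_B$ be the lines of their first edges. Suppose that the point $1$ lies above $\ell_A$ or below $\ell_B$.

Then, by prolonging the chains and adding two edges in the slab $x_0\le x\le x_2$, we can cover $0$ and $1$ and obtain a plane forest satisfying conditions 2–4.

*Proof.* By symmetry, assume that $1$ lies above $\ell_A$.

Suppose first that $\ell_A$ and $\ell_B$ do not meet over $[x_1,x_2]$. Hook $A$ at $1$ and $B$ at $0$. The ray through $1$ points upwards, and the prolongation of $B$ passes below its origin.

Otherwise the lines meet at a point $w$ with abscissa strictly between $x_1$ and $x_2$. Prolong both chains to $w$. Add the segment from $w$ through $1$ to the abscissa $x_0$, and then a vertical ray from its left end through $0$. ∎

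We call the segment added in the second case a *bridge*.

### 2.2 Eight points

**Lemma 4.** Suppose that the block $0,\dots,7$ has no pattern of size at most $5$. Reflect it in a horizontal line, if necessary, so that $\langle123\rangle=+$. Then
$$\langle135\rangle=+,\qquad \langle234\rangle=-,\qquad \langle345\rangle\ne\langle456\rangle,$$
and one of the following holds:

- **(A)** $\langle456\rangle=\langle246\rangle=\langle235\rangle=-$ and $\langle245\rangle=+$;
- **(B)** $\langle456\rangle=\langle346\rangle=\langle134\rangle=+$.

*Proof.* Neither the first five nor the last five points have a pattern of size $3$, since the other three have one of size $2$. Hence
$$\langle012\rangle=\langle234\rangle=-,\qquad \langle345\rangle=\langle567\rangle\ne\langle456\rangle .$$

We exclude further sign combinations by exhibiting two disjoint chains with three edges in total. Either they cover $1,\dots,6$ and can be hooked at $0$ and $7$, or they cover $2,\dots,7$ and Lemma 3 applies. Each possibility gives a pattern of size $5$. In the first situation, the hooks are automatically unobstructed if $1$ and $6$ lie on different chains.

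**Case A: $\langle456\rangle=-$.** Here $\langle345\rangle=\langle567\rangle=+$. A half-turn replaces $i$ by $7-i$ and reverses all signs, so it preserves this case.

*A1.* If $\langle235\rangle=+$, use $12|35$ and $46$, which are disjoint by (1). The half-turn handles $\langle245\rangle=-$.

So $\langle235\rangle=-$ and $\langle245\rangle=+$. In particular,
$$\ell(35)\text{ is strictly above }\ell(24)\text{ over }[x_2,x_5]. \tag{2}$$

*A2.* If $\langle124\rangle=\langle356\rangle=+$, use $12|45$ and $36$. Over $[x_3,x_5]$, the first chain is on or below the polygonal line $2,4,5$. It is therefore below $\ell(35)$ except at $5$. The segment $36$ is above $\ell(35)$ except at $3$, so the chains are disjoint. The half-turn handles $\langle124\rangle=\langle356\rangle=-$.

*A3.* If $\langle124\rangle=-$ and $\langle356\rangle=+$, apply Lemma 3 with $A=35|67$ and $B=24$. Its hypotheses hold by (2) and because $1$ is below $\ell(24)$.

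So $\langle124\rangle=+$ and $\langle356\rangle=-$.

*A4.* If $\langle246\rangle=+$, use $12|46$ and $35$. The line $\ell(35)$ passes above $2$, $4$ and $6$, and hence above $12|46$ over $[x_2,x_6]$. Hook $35$ at $7$ and $12|46$ at $0$. The half-turn handles $\langle135\rangle=-$.

So $\langle246\rangle=-$ and $\langle135\rangle=+$, and (A) holds.

**Case B: $\langle456\rangle=+$.** Here $\langle234\rangle=\langle345\rangle=\langle567\rangle=-$. Thus $3$ and $4$ lie above $25$, and $\ell(34)$ passes above $2$ and $5$. Reflection in a vertical line replaces $i$ by $7-i$ and keeps all signs, so it preserves this case.

*B1.* If $\langle256\rangle=\langle134\rangle=-$, use $13|45$ and $26$. The first chain is on or above the polygonal line $1,3,4,5$. Over $[x_2,x_5]$ it is therefore above $25$ except at $5$. The segment $26$ is below $\ell(25)$ except at $2$, so the chains are disjoint.

*B2.* If $\langle256\rangle=-$ and $\langle134\rangle=+$, apply Lemma 3 with $A=34$ and $B=25|67$. The point $1$ is above $\ell(34)$, as required.

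So $\langle256\rangle=+$, and by reflection $\langle125\rangle=+$.

*B3.* If $\langle134\rangle=-$, use $12|56$ and $34$. The line $\ell(34)$ passes above $1$, $2$ and $5$, and hence above $12|56$ over $[x_1,x_5]$. Hook $34$ at $0$ and $12|56$ at $7$.

So $\langle134\rangle=+$, and by reflection $\langle346\rangle=+$.

*B4.* If $\langle135\rangle=-$, use $13|46$ and $25$. The first chain is on or above $\ell(13)$. The line $\ell(25)$ is strictly below $\ell(13)$ at both $x_1$ and $x_5$. Hook $25$ at $0$ and $13|46$ at $7$.

So $\langle135\rangle=+$, and (B) holds. ∎

### 2.3 Eleven points

**Lemma 5.** Every block of eleven points has a pattern of size at most $7$.

*Proof.* Let the points be $0,\dots,10$, with $\langle123\rangle=+$. If the first eight or the last eight have a pattern of size at most $5$, add a pattern of size $2$ for the other three.

Otherwise Lemma 4 applies to both of these blocks. For the block $3,\dots,10$ it gives
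$$\langle468\rangle=\langle456\rangle,\qquad\langle678\rangle\ne\langle789\rangle .$$
The block $0,\dots,7$ satisfies (A) or (B).

- In case (A), we have $\langle246\rangle=\langle468\rangle=-$. Take $A=35$ and $B=24|68$. The chain $B$ is on or below $\ell(24)$, which is strictly below $\ell(35)$ over $[x_2,x_5]$ by (2). The point $1$ is above $\ell(35)$, since $\langle135\rangle=+$.
- In case (B), we have $\langle346\rangle=\langle468\rangle=+$. Take $A=34|68$ and $B=25$. The chain $A$ is on or above $\ell(34)$, which passes above $2$ and $5$. The point $1$ is above $\ell(34)$, since $\langle134\rangle=+$.

In both cases Lemma 3 covers $0,\dots,6$ and $8$ with five edges. The segment $79$ is disjoint from $68$ by (1), and hence from everything drawn so far. Add it and hook it at $10$. ∎

### 2.4 From patterns to trees

Split $P$ into blocks of eleven points and a remainder of $r\le10$ points. Using triples and single points, the remainder has a pattern of size $\lceil 2r/3\rceil$. This equals $\lceil 7r/11\rceil$ for $0\le r\le10$. By Lemma 5, $P$ has a pattern $F$ of size at most $\lceil 7n/11\rceil$.

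Fix an abscissa $x^*$ to the left of $P$, and let $N^\pm=(x^*,\pm M)$ with $M$ large. Consider an upward ray of $F$, and let $p$ be its point of $P$. Replace the ray by a segment of the line $N^+p$ starting at $N^+$, as follows.

- If the origin of the ray is incident with another edge, slide the origin along the line of that edge until it lies on the line $N^+p$. End the new segment there.
- Otherwise end the new segment at $p$.

Treat the downward rays in the same way, using $N^-$.

Fix a horizontal strip whose interior contains $P$ and all vertices of $F$. Inside this strip, the new drawing converges to $F$ as $M\to\infty$. No vertex that is a point of $P$ is moved. So for large $M$ the drawing covers $P$ and is plane inside the strip. Above the strip there are only segments leaving $N^+$ in distinct directions, and likewise below it.

Finally add the edge $N^+N^-$. Each component of $F$ had exactly one ray, so the result is a plane covering tree $T$ with at most $\lceil 7n/11\rceil+1$ edges. This proves the upper bound in Theorem 2.

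### 2.5 From trees to polygons

Let $X$ be a $k$-colored set in general position, and let $P\subseteq X$ contain one point of each color. Construct $T$ for $P$, and let $E$ be its number of edges. Take $x^*$ to the left of all of $X$. Choose $M$ so that neither $N^+$ nor $N^-$ lies on a line spanned by $X$.

Every edge other than $N^+N^-$ and the bridges lies on a line through two points of $P$, or on a line $N^\pm p$ with $p\in P$. Thus only bridges can contain points of $X\setminus P$. Call a bridge *bad* if it does.

Bridges are pairwise nonadjacent, and their ends are not leaves. Moreover, the ends of a bad bridge are not in $X$. Its right end lies on two lines spanned by disjoint pairs of $P$. Its left end could belong to $X$ only by being the point $0$ of Lemma 3, and then the bridge would contain three points of $X$.

We thicken $T$ as in [4, proof of Lemma 1]. The edges of $T$ form $2E$ angles at its vertices, counting one full angle at each leaf. In each angle take the point on the bisector at a small distance $\delta$ from the vertex. Join these points in the order of a walk around $T$. This gives a simple polygon that contains $T$ and lies within distance $\delta$ of it.

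We make one change. For each bad bridge choose one of its two sides, and in the two angles on that side use the tree vertex itself in place of the point on the bisector. At most one angle at any vertex is affected, and none at a leaf. So the polygon remains simple and still contains $T$, and each bad bridge is now one of its sides.

For small $\delta$, no vertex of this polygon is in $X$, and every point of $X\setminus P$ that it contains is on its boundary. Suppress all vertices with angle $\pi$. Each side contains at most two points of $X$. We can therefore perturb the supporting lines of the sides independently, so that the boundary points in $P$ end up inside the polygon and those in $X\setminus P$ end up outside.

The result is a perfect rainbow polygon with at most $2E\le2\lceil 7k/11\rceil+2$ vertices. This proves the upper bound in Theorem 1.

## 3. The lower bounds

Add to the plane one point at infinity for each direction, keeping opposite directions distinct. A *bar* is a nondegenerate segment, a ray or a line, together with its two *ends*, which may be at infinity. A family of bars is *noncrossing* if their relative interiors are pairwise disjoint.

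Both lower bounds come from the following inequality.

**Proposition 6.** For every even $n\ge2$ there is a set $W$ of $n$ points in general position with the following property. If $W$ is covered by $s$ noncrossing bars that have $\nu$ distinct ends in total, then
$$5s+4\nu\ge5n .$$

### 3.1 The point set

Let $n=2h$. For $1\le i\le h$ put
$$\alpha_i=(1,i),\qquad \beta_i=\alpha_i+\varepsilon_i\,(1,\,i-\tfrac12),\qquad \Delta_i=\{(x,y):\tfrac12<x<2,\ |y/x-i|<\tfrac14\}.$$
We choose $\frac1{10}=\varepsilon_h>\varepsilon_{h-1}>\dots>\varepsilon_1>0$, in this order, so that the following holds for each $i<h$.

> $(*)$ Suppose that two lines, one through $\alpha_i$ and one through $\beta_i$, have no common point in $\Delta_i$. If either has slope $t\in[0,h+1]$, then the other has slope within $\varepsilon_{i+1}/20$ of $t$.

This holds once $\varepsilon_i$ is small enough. Indeed, two lines violating the conclusion form an angle bounded below in terms of $h$ and $\varepsilon_{i+1}$. They therefore meet within distance $O(\varepsilon_i)$ of $\alpha_i$.

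Now take $R$ sufficiently large, and set
$$a_i=R^i\alpha_i,\qquad b_i=R^i\beta_i,\qquad D_i=R^i\Delta_i,\qquad W=\{a_1,b_1,\dots,a_h,b_h\}.$$
The points are listed from left to right. We call $\{a_i,b_i\}$ *twin $i$*, and we call each of its points the *mate* of the other. The sets $D_i$ are open, convex and pairwise disjoint, and $D_i$ contains twin $i$. From now on, implied constants may depend on $h$ and the $\varepsilon_i$, but not on $R$.

For a point $v=(x,y)$ write $\mu(v)=y/x$. Then
$$\mu(a_j)=j,\qquad \mu(b_j)=j-\frac{\varepsilon_j}{2+2\varepsilon_j}.$$

We always write a pair $uv$ of points of $W$ with $u$ to the left of $v$. Its *level* is the index of the twin containing $u$. If $v$ lies in twin $j$, define
$$c(uv)=\begin{cases}j-\frac12&\text{if }uv=a_jb_j,\\ \mu(v)&\text{otherwise,}\end{cases}\qquad I(uv)=\Big[c(uv)-\frac{\varepsilon_j}{10},\ c(uv)+\frac{\varepsilon_j}{10}\Big].$$
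In the first case $I(uv)\subseteq[j-0.51,\,j-0.49]$. In the second, $I(uv)\subseteq[j-0.06,\,j+0.01]$. Since $\mu(a_j)-\mu(b_j)>\varepsilon_j/5$, pairs with different right points have disjoint intervals.

As $R\to\infty$, the slope of $uv$ tends to $c(uv)$. Take $R$ so large that it is always within $\varepsilon_1/20$ of $c(uv)$. For any three points $u,v,w$ from left to right, $uv$ and $uw$ then have different slopes. So $W$ is in general position.

A line is *admissible* for a pair $uv$ of level $i$ if it passes through $a_i$ or $b_i$ and its slope lies in $I(uv)$. In particular, $\ell(uv)$ is admissible for $uv$.

**Lemma 7.** For large $R$ the following hold.

1. An admissible line for a pair of level $i$ has distance $\Theta(R^i)$ from the origin. Admissible lines for two disjoint pairs of levels at most $i$ meet in one point, at distance $O(R^i)$ from the origin.
2. An admissible line for $uv$ meets $D_i$ only if $u$ or $v$ lies in twin $i$.
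3. Let $u$ lie in twin $i$ and $v$ in a later twin. A line through the mate of $u$ that does not meet $\ell(uv)$ inside $D_i$ is admissible for $uv$.

*Proof.* (1) A line of slope $t$ through a point $q$ has intercept $x(q)(\mu(q)-t)$. If $q$ lies in twin $i$ and the line is admissible for a pair of level $i$, then $0.4\le|\mu(q)-t|\le h+1$. So the intercept has absolute value $\Theta(R^i)$. The slopes are bounded, and slopes belonging to disjoint pairs differ by at least a positive constant. Both claims follow.

(2) If the level of $uv$ exceeds $i$, the line misses $D_i$ by (1). Suppose that the level is less than $i$ and that $v$ is not in twin $i$. Then the slope $t$ satisfies $|t-i|>0.9$. Points of the line with $x>R^i/2$ have $y/x=t+O(1/R)$, so none lies in $D_i$.

(3) Let $v$ lie in twin $j>i$. By $(*)$, scaled by $R^i$, the slope of the line differs from $c(uv)$ by at most $\varepsilon_{i+1}/20+\varepsilon_1/20\le\varepsilon_j/10$. ∎

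### 3.2 Proof of Proposition 6

Assign each point of $W$ to one bar containing it. A bar is *perfect* if two points are assigned to it, and we name it by that pair. Different perfect bars have disjoint pairs, so their slopes lie in disjoint intervals. In particular, any common end of two perfect bars is finite.

Let $p$ be the number of perfect bars. Then $s\ge n-p$, so it suffices to prove
$$4\nu\ge5p. \tag{3}$$

**Step 1. No two perfect bars have the same right end.**

Let $uv$ have level $i$, and let $u'v'$ have level at most $i$. We show that their lines meet strictly to the left of $v$ or of $v'$.

If $v$ lies in a later twin than $u$, then $x(v)\ge R^{i+1}$, and the claim follows from Lemma 7(1).

Otherwise $uv=a_ib_i$. Then $u'$ lies in an earlier twin. It lies below $\ell(a_ib_i)$, because $u'a_i$ has slope greater than $i-\frac12$. If $v'$ also lies in an earlier twin, then $u'v'$ has slope less than $i-\frac12$, and the lines meet to the left of $u'$. If $v'$ lies in a later twin, then it is above $\ell(a_ib_i)$, and the lines meet between $u'$ and $v'$.

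**Step 2. Bent bars and their witnesses.**

Call a perfect bar $\sigma=uv$ *bent* if its left end $J$ is the right end of another perfect bar $u'v'$. Let $i$ be the level of $\sigma$. The points $v',J,u$ occur in this order from left to right. Hence the slope of $v'u$ is a convex combination of the slopes of $u'v'$ and $uv$. This rules out two possibilities.

- If $v'u=a_ib_i$, its slope is $i-\frac12$, while the other two slopes are larger.
- If $uv=a_ib_i$, the slope of $v'u$ exceeds $i-\frac12$, while the other two slopes are at most $i-\frac12$.

So $u'$ and $v'$ lie in twins before $i$, and $v$ lies in a twin after $i$. Thus $v\notin D_i$, and $J\notin D_i$ by Lemma 7(2). Since $u\in D_i$ and $D_i$ is convex, $\sigma$ has no end in $D_i$. Its relative interior contains all of $\ell(uv)\cap D_i$.

Let $\sigma^*\ne\sigma$ be the bar to which the mate of $u$ is assigned. We choose an end $z(\sigma)$ of $\sigma^*$, called the *witness* of $\sigma$.

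- Suppose that $\sigma^*$ has an end in $D_i$. We call $\sigma$ *blocking*, and let $z(\sigma)$ be such an end.
- Otherwise the relative interior of $\sigma^*$ also contains the whole intersection of its line with $D_i$. The bars are noncrossing, so their lines do not meet in $D_i$. By Lemma 7(3), the line of $\sigma^*$ is admissible for $uv$. Its slope lies in $I(uv)$, so $\sigma^*$ is not perfect. We call $\sigma^*$ the *companion* of $\sigma$. The two bars lie on different lines and $J$ is finite, so they do not share both ends. Let $z(\sigma)$ be an end of $\sigma^*$ that is not an end of $\sigma$.

In both cases,
$$z(\sigma)\text{ is not an end of }\sigma. \tag{4}$$

The *strand* of a perfect bar is the union of that bar and its companion, if it has one. Each strand lies on admissible lines for its pair.

**Step 3. No point lies on three strands.**

Different strands have slopes in disjoint intervals, so they do not meet at infinity. Consider three strands, and let $i$ be the largest of their levels.

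Suppose that only one has level $i$. By Lemma 7(1), the other two meet only at distance $O(R^{i-1})$ from the origin, while this one stays at distance $\Omega(R^i)$.

Otherwise two of the perfect bars have left points $a_i$ and $b_i$, and right points in later twins. Neither has a companion, because companions are not perfect. Their slopes lie in disjoint intervals, so Lemma 7(3) shows that their lines meet inside $D_i$. The third strand misses $D_i$ by Lemma 7(2).

**Step 4. Counting.**

By Step 3, each of the $\nu$ distinct ends is an end of at most two perfect bars. Call it a *joint* if it is an end of two perfect bars, *free* if it is an end of exactly one, and *extra* if it is an end of none. Let $f$ and $g$ be the numbers of free and extra ends. There are $(2p-f)/2$ joints, so
$$\nu=p+f/2+g. \tag{5}$$

Let $b$ be the number of bent bars. By Step 1, the $p$ right ends of perfect bars are distinct. Each is either free or the left end of a bent bar. Hence
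$$p\le f+b. \tag{6}$$

We bound $b$ by counting witnesses. First let $\sigma$ be a blocking bar of level $i$, and put $z=z(\sigma)\in D_i$. By Lemma 7(2), the only strands that can meet $D_i$ are that of $\sigma$ and, if $\sigma^*$ is perfect, that of $\sigma^*$. By (4), $z$ is not a joint.

Also, $z$ is not the witness of another bent bar $\sigma'$. If it were, the strand of $\sigma'$ would meet $D_i$: either $\sigma'$ is blocking and has level $i$, or its companion contains $z$. This forces $\sigma'=\sigma^*$. But $z$ is an end of $\sigma^*$, contradicting (4) for $\sigma'$.

Now suppose that a point is the witness of $t$ bars with companions, and is an end of $t'$ perfect bars. By (4), it lies on $t+t'$ different strands. Step 3 gives $t+t'\le2$.

Thus a joint is never a witness, a free end is the witness of at most one bar, and an extra end is the witness of at most two. Therefore $b\le f+2g$, and (6) gives $p\le2f+2g$. By (5),
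$$4\nu=4p+2f+4g\ge5p .$$
This proves (3) and Proposition 6. ∎

A plane tree with $E$ edges has $s=E$ and $\nu=E+1$. If it covers $W$, Proposition 6 gives $E\ge(5n-4)/9$. For odd $n$, add a point in general position to the set for $n-1$. This gives $E\ge 5n/9-1$ and completes the proof of Theorem 2.

### 3.3 From polygons to bars

**Lemma 8.** Let $W$ be a finite set of at least two points. Let $Q_1,Q_2,\dots$ be simple $m$-gons containing $W$, and suppose that every open disk is contained in only finitely many $Q_j$. Then $W$ can be covered by $s$ noncrossing bars with $\nu$ distinct ends, where
$$m\ge2s\qquad\text{and}\qquad m\ge s+\nu-1 .$$

*Proof.* By central projection, identify the plane with an open hemisphere and the points at infinity with its equator. The sides of $Q_j$ become great-circle arcs of length less than $\pi$. Parametrize them at constant speed, and pass to a subsequence along which each of the $m$ sides converges uniformly. The limits are $m$ great-circle arcs, possibly single points, that form a closed walk in the closed hemisphere.

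Call a limit arc *proper* if it is neither a point nor contained in the equator. A proper arc is a bar. We need three facts.

*(a) A point of the plane that lies on no limit arc is outside $Q_j$ for all large $j$.* A small disk around the point misses $\partial Q_j$ for large $j$. So the disk lies entirely inside or entirely outside $Q_j$, and it is inside only finitely often.

In particular, the limit arcs cover $W$. They form a closed walk and $|W|\ge2$, so the proper arcs already cover $W$.

*(b) Proper arcs on different lines have disjoint relative interiors.* Otherwise the corresponding sides of $Q_j$ would cross for large $j$.

*(c) On any line $\ell$, all but finitely many points lie on an even number of the proper arcs contained in $\ell$.* Let $z\in\ell$ be a finite point that is neither an endpoint of a limit arc nor on a proper arc of another line. Take a short segment that crosses $\ell$ at $z$ and meets the limit arcs nowhere else. For large $j$, both its endpoints are outside $Q_j$ by (a). It crosses exactly once each side whose limit contains $z$, and it meets no other side. So the number of these sides is even.

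Group the proper arcs into classes by the transitive closure of the relation "their relative interiors meet". By (b), each class lies on a line, and its union is a bar. These bars are noncrossing and cover $W$. Let $s$ be their number and $\nu$ the number of their distinct ends.

A *port* of one of these bars is an endpoint of an arc in its class. By (c), all but finitely many points of the bar lie on an even number of arcs of the class. Points of its line outside the bar lie on none. Comparing the two sides of a finite port shows that an even number of arcs of the class end there. The same holds for a port at infinity, by considering points far out along the line.

So at least two arcs of the class end at each port. Each arc has two endpoints, so a bar has at most as many ports as its class has arcs. Both ends of a bar are ports, which gives $m\ge2s$.

Finally, form a multigraph whose nodes are the $s$ bars and the distinct endpoints of all limit arcs. Join each bar to each of its ports. For each nonproper limit arc, add an edge between its endpoints. This graph has at least $s+\nu$ nodes and at most $m$ edges. It is connected because the limit arcs form a closed walk. Hence $m\ge s+\nu-1$. ∎

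### 3.4 The lower bound in Theorem 1

Let $n=2\lfloor(k-1)/2\rfloor$, so that $k-n\in\{1,2\}$. Take $W$ from Proposition 6, and give its points $n$ distinct colors.

Choose a sequence $y_1,y_2,\dots$ that is dense in the plane and such that $W\cup\{y_1,y_2,\dots\}$ is in general position. This is possible because each new point has to avoid only finitely many lines. For $j\ge2$, color $Y_j=\{y_1,\dots,y_j\}$ with the remaining $k-n$ colors, using each of them.

The $k$-colored set $W\cup Y_j$ has a perfect rainbow polygon $Q_j$ with at most $\rho(k)$ vertices. This polygon contains $W$ and at most two points of $Y_j$. Every open disk contains three points of $Y_j$ for all large $j$, so it lies in only finitely many $Q_j$.

Pass to a subsequence in which all $Q_j$ have the same number $m\le\rho(k)$ of vertices. Lemma 8 and Proposition 6 give
$$9m\;\ge\;2s+8(s+\nu-1)\;=\;2(5s+4\nu)-8\;\ge\;10n-8 .$$
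Therefore $\rho(k)\ge\big(20\lfloor(k-1)/2\rfloor-8\big)/9$, which completes the proof of Theorem 1. ∎
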